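# A Test for Static Obstacles from a Single Noisy or Projected Trajectory, with Optimal Error Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subdiffusion in crowded media can come from immobile obstacles or from viscoelastic memory. The space-filling test that separates the two relies on a small exponent, has no error bounds, and may fail for projected trajectories. We propose a test based on the time-averaged scattering function and prove bounds on both of its errors at finite trajectory length $N$. One noisy coordinate suffices to tell a walk on a percolation cluster, in any dimension $d\ge2$, from a class of homogeneous motions that includes fractional Brownian motion. The error probability is $\exp(-cN^{1/3})$, and improves to $\exp(-N^{d/(d+2)-o(1)})$ when all coordinates are recorded. No test of these hypotheses can improve either exponent. The proofs assume no critical exponents.

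---

Tracers in the cytoplasm and in cell membranes commonly show a mean squared displacement (MSD)

$$\langle x^2(t)\rangle\propto t^\alpha,\qquad 0<\alpha<1, \tag{1}$$

and this law alone does not identify the mechanism [1]. Three explanations are usually weighed:

(i) binding to traps, described by a continuous-time random walk (CTRW);

(ii) immobile obstacles, described by a random walk on a percolation cluster or another fractal;

(iii) viscoelastic response, described by fractional Brownian motion (fBm) with Hurst exponent $H=\alpha/2$.

Model (i) can be recognized by its non-stationary increments [2]. For the remaining pair, Meroz, Sokolov and Klafter [3] compared the number of visited sites with the volume spanned by the MSD. The ratio scales as $t^\delta$ with $\delta=(d_f-d)/d_w$, where $d_f$ and $d_w$ are the fractal and walk dimensions. This gives $\delta=0$ for fBm and $\delta\approx-0.037$ for planar critical percolation. They supported the test by planar simulations and warned that it may fail for projections of three-dimensional motion.

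Later work has supplied calibrated tests of fBm based on quadratic forms of the data, also with noise [4], trained classifiers [5], and model-based inference of static disorder [6]. We know of no test with a proven error rate against percolation. Our aim is to give one that tolerates projection and localization noise, and to find the best rate possible. All proofs are in the Supplementary Material.

We work on $\mathbb Z^d$, $d\ge2$, with the lattice constant and the step time as units. Each site is open or closed. The walker $\mathbf X_t$ starts at the origin and explores its open cluster $\mathcal C$. At each step it moves to each open neighbor with probability $1/(4d)$, and otherwise stays put. The record is $\mathbf Y_t=\mathbf X_t+\boldsymbol\xi_t$, where the errors $\boldsymbol\xi_t$ are identically distributed and independent of each other and of the motion. We write $\chi(\mathbf q)=|\langle e^{i\mathbf q\cdot\boldsymbol\xi}\rangle|^2$.

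For a lag $\tau$ and a record of length $N=n\tau$, the statistic is

$$\hat F=\frac1n\sum_{j=1}^n\int\cos\!\big[\mathbf q\cdot(\mathbf Y_{j\tau}-\mathbf Y_{(j-1)\tau})\big]\,\mu(d\mathbf q). \tag{2}$$

If only the coordinate along a unit vector $\mathbf u$ is used, $\mu$ is a point mass at $q\mathbf u$, with $0<q<\pi$. If all coordinates are used, $\mu=d\mathbf q/(2\pi)^d$ on the band $\Omega=\{q_0\le|\mathbf q|_\infty\le\pi\}$, where $q_0$ is a small constant depending only on $d$.

The observable itself is familiar. Characteristic functions of displacements serve to probe ergodicity and Gaussianity [7]. Spanner et al. [8] found, by scaling and simulation, that the scattering function on a critical cluster decays as $t^{-d_f/d_w}$, whereas for fBm it is a stretched exponential. Spatially resolved fluorescence correlations have also been proposed to separate the two models [9]. What we add is control of a single trajectory, together with matching lower bounds.

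Our null hypothesis is that the tracer loses memory of its position. We call a motion *homogeneous* if, for some filtration $\mathcal F_t$ containing its past,

$$\Big|\big\langle e^{i\mathbf q\cdot(\mathbf Y_{t+\tau}-\mathbf Y_t)}\,\big|\,\mathcal F_t\big\rangle\Big|\le e^{-a|\mathbf q|^2\tau^\alpha} \tag{3}$$

for all $t$, all $\tau\ge1$ and all $\mathbf q\in[-\pi,\pi]^d$. Here $a,\alpha>0$ are fixed. Let $\rho$ be the largest value of the right-hand side on the support of $\mu$.

**Result 1 (false alarms).** Every homogeneous motion satisfies, for all $n$ and $\varepsilon>0$,

$$\mathbb P(\hat F\ge\rho+\varepsilon)\le e^{-n\varepsilon^2/2}. \tag{4}$$

An fBm with MSD $M(\tau)$ per coordinate is homogeneous, with $\alpha=2H$ and

$$a\tau^\alpha=\tfrac12c_HM(\tau),\qquad c_H=\frac{\Gamma(2H)\sin\pi H}{\Gamma(H+\frac12)^2}. \tag{5}$$

It remains so after adding any independent process. The walk on the obstacle-free lattice is homogeneous whenever $a\le1/(\pi^2d)$ and $\alpha\le1$.

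Rejection therefore cannot be blamed on drift, on non-Gaussian noise, or on the lattice. The threshold is explicit. For the value $H=0.348$ used in Ref. [3], $c_H\approx0.93$. With $q^2M(\tau)=12$ and $n=4000$, rejecting at $\hat F>0.052$ gives a false-alarm probability of at most 1%.

To see why obstacles give a signal, consider a dead end one site long that could point either left or right. Reversing it changes neither the graph, nor the timing of the walk, nor the probability of the medium. Its direction is thus a fair coin, tossed once, and every visit records the same outcome. This adds to the scattering function a positive term proportional to the return probability. Reversibility prevents the remaining terms from cancelling it.

In what follows, $c$ and $C$ denote positive constants. In Results 2 and 3 they depend only on $d$ and on the law of the medium.

**Result 2 (one coordinate).** Consider site percolation with any $0<p<1$, and label the axes so that $|u_1|\ge d^{-1/2}$. Put

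$$\beta=|\sin qu_1|,\qquad r=c_d[\tau\ln(\tau+1)]^{-d/2},\qquad \theta_1=\kappa\,\chi(q\mathbf u)\,\beta^2r/16,$$

where $c_d>0$ depends only on $d$, and $\kappa>0$ only on $d$ and $p$. Then, for all $n$, $\tau$ and $q$,

$$\mathbb P\big(\hat F\le\theta_1,\ |\mathcal C|\ge n^{1/3}\big)\le CN^{d+1}\exp\!\big[-c\min\{\beta^2r^2n^{1/3},\,n\theta_1^2\}\big]. \tag{6}$$

The same holds for correlated obstacles drawn from a nearest-neighbor lattice gas.

The guaranteed signal $\theta_1$ falls as a power of the lag, while $\rho$ falls faster than any power. A sufficiently large fixed lag therefore separates the hypotheses. The obstacles need not be resolved: for Gaussian noise of width $\sigma\ge1$, take $q=1/\sigma$ and $\tau$ a large multiple of $(\sigma^2\ln2\sigma)^{1/\alpha}$. Then $\rho\le\theta_1/2$, and the required $N$ grows only polynomially in $\sigma$.

With all coordinates available, the medium need not be random. Let $O$ be the set of sites of $\mathcal C$ that have a closed neighbor. Let $\partial A$ be the number of edges of $\mathcal C$ with exactly one end in $A$. Call $\mathcal C$ *$m$-obstructed* if every set $A\subset\mathcal C$ within $N$ steps of the origin obeys

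$$|A|\le m\,(\partial A+|A\cap O|). \tag{7}$$

**Result 3 (all coordinates).** Let $\tau$ be even, $m\ge1$, and $\chi\ge\chi_0>0$ on $\Omega$. On every $m$-obstructed cluster,

$$\mathbb P(\hat F\le\theta_2)\le2(2N+1)^{d/2}e^{-n\theta_2^2/16},\qquad \theta_2=\frac{\chi_0}{256\,m\,(2\tau+1)^{2d}}. \tag{8}$$

A percolation cluster with $p<1$ fails to be $m$-obstructed with probability at most $CN^de^{-cm^d}$. A cluster that contains no full cube of side $L$ is $m$-obstructed with $m=(2L+1)^d$.

The last statement covers every lattice fractal whose mass in all cubes of side $L$ is $O(L^{d_f})$ with $d_f<d$. For these structures both errors are exponentially small in $N$, however close $\delta$ is to zero.

For percolation we can determine the best possible rate. Fix $p_c\le p<1$, and condition the cluster to reach distance $R$, for any $R\ge3N$. Our bounds are uniform in $R$. They therefore apply to the infinite cluster above $p_c$ and to every limit defining an incipient infinite cluster at $p_c$. Fix $a\le1/(\pi^2d)$, $\alpha\le1$, and a noise law with $\chi>0$. Define the *risk* of a test as its worst false-alarm probability over homogeneous motions plus its probability of missing the cluster.

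**Result 4 (optimal exponents).** For large $N$ the following bounds hold, with constants that may also depend on $a$, $\alpha$ and the noise.

| Record | Risk achieved by $\hat F$ | Risk of every test |
|---|---|---|
| One coordinate | $\le\exp(-cN^{1/3})$ | $\ge\exp(-CN^{1/3})$ |
| All $d$ coordinates | $\le\exp[-N^{d/(d+2)}/(\ln N)^C]$ | $\ge\exp(-CN^{d/(d+2)})$ |

In the first row, the upper bound holds along any direction and the lower bound along a lattice axis. Both exponents are attained, up to $o(1)$, without knowledge of $a$, $\alpha$, $p$ or the noise level.

In the planar setting of Ref. [3] the optimal exponent is thus $1/2$. For a projected three-dimensional trajectory, either recorded coordinate already gives $1/3$. The exponents are those of the trapping problem [10]. The undetectable event is that the walker spends the whole experiment in a region which, in the recorded directions, looks free of obstacles.

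The resulting decision procedure is shown in Fig. 1.

```
                  single trajectory
                          |
              stationary and ergodic? --no--> trapping (CTRW)
                          | yes
              is F above rho + epsilon?
               /                     \
             no                      yes
   compatible with a          homogeneous motion rejected;
   homogeneous medium (fBm)   evidence of static structure
```
*FIG. 1. Flow chart of the test. The margin $\varepsilon$ is set by Eq. (4).*

Several limits should be stated. The constants in the power bounds are far from sharp, so these bounds do not certify the power at a given experimental length, and we report no simulations. The lower bounds use the fact that a test must accept the obstacle-free walk as well as fBm. For $k$ recorded coordinates with $1<k<d$, we show only that the optimal exponent lies between $1/3$ and $k/(k+2)$. Continuum obstacles and mixtures with CTRW are not treated.

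In summary, static obstacles can be told from viscoelastic memory using one trajectory, even when it is noisy and only one coordinate is recorded. The false-alarm probability has an explicit bound, and the total error decays with the optimal exponent.

---

# Supplementary Material

## I. Description of the models

*The walk.* Let $P$ be the transition matrix on $\mathcal C$, and $P_t(x,y)$ the entries of $P^t$. Since $1-P$ is the graph Laplacian divided by $4d$, $P$ is symmetric with spectrum in $[0,1]$. Let $D$ be the set of sites within graph distance $N$ of the origin, so that $|D|\le(2N+1)^d$.

The Carne–Varopoulos bound [11] states that $P_\tau(x,y)\le2e^{-\mathrm{dist}(x,y)^2/2\tau}$. Hence at least half of the mass of $P_\tau(x,\cdot)$ lies in a cube of side $C\sqrt{\tau\ln(\tau+1)}$. By Cauchy–Schwarz, on every cluster,

$$P_\tau(x,x)\ge P_{2\tau}(x,x)=\sum_yP_\tau(x,y)^2\ge r. \tag{S1}$$

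This fixes $c_d$.

*The medium.* Divide the lattice into tiles $b+\{-3,\dots,3\}^d$, with $b\in7\mathbb Z^d$. Call a tile *marked* if its open sites are exactly the following:

- its whole surface;
- the sites $b$, $b+e_2$ and $b+2e_2$;
- one site $b+\eta e_1$, with $\eta=\pm1$, called its *leaf*.

These sites are connected, and the only open neighbor of the leaf is $b$. Reversing $\eta$ does not change the cluster as an abstract graph. We use only two properties of the medium:

**(M1)** Given all sites outside a tile, the tile is marked with probability at least $\pi_0>0$.

**(M2)** The law of the medium is invariant under reversing the leaf of any given tile, whenever that tile is marked.

Both hold for site percolation with $0<p<1$. They also hold for a nearest-neighbor lattice gas with finite coupling and chemical potential, because a reversal preserves the numbers of open sites and of open pairs. We set $\kappa=\pi_0/(4\cdot7^d)$.

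*Homogeneous motions: proof of Result 1.* Each summand in Eq. (2) lies in $[-1,1]$ and, by Eq. (3), has conditional mean at most $\rho$. The Azuma–Hoeffding inequality gives Eq. (4).

For fBm we condition on the driving white noise up to time $t$, as in Ref. [13]. In the representation of Ref. [12], each coordinate of the increment is then a known quantity plus the independent Gaussian variable

$$\Gamma(H+\tfrac12)^{-1}\int_t^{t+\tau}(t+\tau-t')^{H-1/2}\,dB(t').$$

Its variance is $\tau^{2H}/[2H\,\Gamma(H+\frac12)^2]$. In the same normalization, $M(\tau)=\tau^{2H}/[\Gamma(2H+1)\sin\pi H]$. The ratio is $c_H$, which gives Eq. (5). An independent additive process can be included entirely in $\mathcal F_0$, and then contributes only a phase.

For the obstacle-free walk, the left-hand side of Eq. (3) equals

$$\Big[1-\frac1{2d}\sum_j(1-\cos q_j)\Big]^\tau\le e^{-|\mathbf q|^2\tau/\pi^2d}.\qquad\square$$

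## II. Sets with a small boundary contain many dead ends

The following is a pattern theorem in the spirit of Ref. [14], combined with the counting of sets by their boundary used in Ref. [15].

**Lemma 1.** Assume (M1). There is $m_0=m_0(d,\pi_0)$ such that the following holds for $m\ge m_0$ and $\nu_0\ge1$. Outside an event of probability $CN^de^{-c\nu_0}$, every connected $A\subset D$ with $|A|\ge\nu_0$ and $\partial A\le|A|/m$ contains at least $\kappa|A|$ leaves.

*Proof.* Fix $x$ with $|x|_\infty\le N$, and reveal tiles one at a time, starting with the tile of $x$. At each step reveal the first new tile, in a fixed order, that is adjacent to the currently known cluster of $x$. If there is none, continue with the first unrevealed tile.

We allow a *list of instructions*. For certain step numbers, the list specifies positions in the newly revealed tile that are to be treated as closed.

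For a fixed list, each tile is chosen using only earlier tiles. By (M1) and the Chernoff bound, fewer than $\pi_0h/2$ of the first $h$ tiles are marked with probability at most $e^{-\pi_0h/8}$.

Put $\zeta=7^d/m$. The number of lists with instructions at no more than $\zeta h$ of the first $h$ steps is at most $(2^{7^d}e/\zeta)^{\zeta h}$. Choose $m_0$ so that this is at most $e^{\pi_0h/16}$ and $\zeta\le\pi_0/4$. Now sum over $x$, over these lists, and over $h\ge\nu_0/7^d$. Outside an event of probability $CN^de^{-c\nu_0}$, all these explorations find at least $\pi_0h/2$ marked tiles.

Given $A$, choose $x\in A$, and instruct the exploration to close the open neighbors of $A$ that lie outside $A$. It then discovers exactly $A$, and runs out of adjacent tiles after some number $h\ge|A|/7^d$ of steps. At most $\partial A\le\zeta h$ of these steps carry an instruction.

Consider a marked tile revealed in these steps with no instruction. Its surface is open, so it meets $A$. Its open sites are connected and none is an outside neighbor of $A$, so all of them belong to $A$. Hence $A$ contains at least $(\pi_0/2-\zeta)h\ge\kappa|A|$ leaves. $\square$

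## III. A spectral inequality controls a single trajectory

Fix the cluster. From here on, $f\ge0$ is supported in $D$ and has $\sum_xf(x)^2=1$. Define

$$\mathcal E=\langle f,(1-P^\tau)f\rangle=\tfrac12\sum_{x,y}P_\tau(x,y)[f(x)-f(y)]^2.$$

Since $P^\tau\le P$, we have $\sum_{\rm edges}[f(x)-f(y)]^2\le4d\,\mathcal E$. Also $\sum_{\rm edges}[f(x)+f(y)]^2\le4d$. By Cauchy–Schwarz, the level sets $A_t=\{f^2>t\}$ satisfy

$$\int_0^\infty|A_t|\,dt=1,\qquad\int_0^\infty\partial A_t\,dt=\sum_{\rm edges}|f(x)^2-f(y)^2|\le4d\sqrt{\mathcal E}. \tag{S2}$$

Put $K(x)=\int\chi(\mathbf q)\cos(\mathbf q\cdot x)\,\mu(d\mathbf q)$, so that $|K|\le1$, and define

$$\mathcal S=\sum_{x,y}P_\tau(x,y)f(x)f(y)K(x-y).$$

We use the bounded-differences inequality [16]. If changing the $j$th of several independent variables changes a function by at most $\Delta_j$, then the function falls $t$ or more below its mean with probability at most $\exp(-2t^2/\sum_j\Delta_j^2)$.

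**Lemma 2.** Suppose that $\mathcal S\ge v-\Lambda\mathcal E$ for all such $f$, where $0<v\le1$ and $\Lambda>0$. Then

$$\mathbb P(\hat F\le v/4)\le2|D|^{1/2}\exp\!\big[-n\min\{v^2,v/\Lambda\}/256\big].$$

*Proof.* Given the walk, the mean of $\hat F$ over the noise is

$$F^\circ=\frac1n\sum_jK(\mathbf X_{j\tau}-\mathbf X_{(j-1)\tau}).$$

Let $\lambda=\min\{v/4,1/\Lambda\}$, and let $Q(x,y)=P_\tau(x,y)e^{-\lambda K(x-y)}$ for $x,y\in D$. Using $e^{-\lambda K}\le1-\lambda K+\lambda^2$,

$$\langle f,Qf\rangle\le1-\mathcal E+\lambda^2-\lambda(v-\Lambda\mathcal E)\le1-\tfrac34\lambda v.$$

The matrix $Q$ is symmetric with nonnegative entries, so this bounds its norm. The walk stays in $D$ up to time $N$. Therefore

$$\langle e^{-\lambda nF^\circ}\rangle=\sum_yQ^n(0,y)\le|D|^{1/2}e^{-3n\lambda v/4},$$

and Markov's inequality gives $\mathbb P(F^\circ\le v/2)\le|D|^{1/2}e^{-n\lambda v/4}$.

Each of the $n+1$ noise variables changes $\hat F$ by at most $4/n$. Hence $\mathbb P(\hat F\le F^\circ-v/4)\le e^{-nv^2/256}$. Adding the two bounds proves the lemma. $\square$

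## IV. One coordinate suffices

We prove Result 2. Resampling interchangeable local patterns is a device known from self-avoiding walks [17]. Here we choose patterns whose exchange leaves the dynamics intact.

Set $m=n^{1/3}$. We may assume $m\ge m_0$ and $\theta_1>0$, since otherwise Eq. (6) is trivial for large $C$. Let $\mathcal A$ be the family of connected sets $A\subset D$ with $|A|\ge m$ and $\partial A\le|A|/m$.

Condition on the whole medium except the directions $\eta$ of the leaves, and label each leaf by its tile. This fixes the abstract graph, and with it $P$, $D$ and $\mathcal A$. By (M2), the signs $\eta$ are independent and fair. Suppose that $|\mathcal C|\ge m$ and that the conclusion of Lemma 1 holds with $\nu_0=m$. Neither condition involves the signs.

*Isolating the dead ends.* Let $z(x)=e^{iq\mathbf u\cdot x}$, and let $z_0(x)$ be its mean over the signs. The difference $z-z_0$ vanishes except at leaves, where it equals $i\eta\sin(qu_1)e^{iq\mathbf u\cdot b}$. Define

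$$J(x,y)=\mathrm{Re}\big[z(x)\overline{z(y)}-z_0(x)\overline{z_0(y)}\big],\qquad W(x)=\sum_yP_\tau(x,y)J(x,y).$$

Then $J$ is symmetric, and $|J|$ and $|W|$ are at most $2\beta$. The mean of $J(x,y)$ is $\beta^2$ if $x=y$ is a leaf, and zero otherwise. Put $v_0=\kappa\beta^2r/2$, and note that $v_0\le\beta$. By Lemma 1 and Eq. (S1), for each $A\in\mathcal A$ the mean of $\sum_{x\in A}W(x)$ is at least $2v_0|A|$.

*Concentration on every set.* Reversing a leaf $\ell$ changes this sum by at most

$$\Delta_\ell=2\beta\Big[\mathbf 1_{\ell\in A}+\sum_{x\in A}P_\tau(x,\ell)\Big].$$

We have $\Delta_\ell\le4\beta$ and $\sum_\ell\Delta_\ell\le4\beta|A|$, so $\sum_\ell\Delta_\ell^2\le16\beta^2|A|$. Hence

$$\mathbb P\Big(\sum_AW<v_0|A|\Big)\le e^{-\gamma|A|},\qquad\gamma=\kappa^2\beta^2r^2/32.$$

A set in $\mathcal A$ of size $\nu$ containing a given site can be recovered by querying neighbors in a fixed order. The answers form a binary word of length at most $2\nu$ with at most $\nu/m$ refusals. There are thus at most $\sum_{j\le\nu/m}\binom{2\nu}{j}\le(2em)^{\nu/m}$ such sets.

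If $\gamma m\ge2\ln(2em)$, a union bound shows that

$$\sum_AW\ge v_0|A|\quad\text{for all }A\in\mathcal A, \tag{S3}$$

except with probability $CN^{d+1}e^{-\gamma m/2}$. If $\gamma m<2\ln(2em)$, that quantity exceeds one for large $C$, and there is nothing to prove.

*From sets to functions.* Assume Eq. (S3). A connected $A\subset D$ with $\partial A\le|A|/m$ automatically has $|A|\ge m$, because either $\partial A\ge1$ or $A=\mathcal C$. So every connected set outside $\mathcal A$ has $|A|<m\,\partial A$. Using $W\ge-2\beta$ on those sets and adding over components, we get, for every $A\subset D$,

$$\sum_AW\ge v_0|A|-3\beta m\,\partial A.$$

Integrating over the level sets of $f^2$ and using Eq. (S2),

$$\sum_xf^2W\ge v_0-12d\beta m\sqrt{\mathcal E}\ge\frac{v_0}2-\frac{72d^2\beta^2m^2}{v_0}\,\mathcal E.$$

Write $\chi=\chi(q\mathbf u)$. The identity $2f(x)f(y)=f(x)^2+f(y)^2-[f(x)-f(y)]^2$ gives

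$$\frac{\mathcal S}\chi=\langle fz_0,P^\tau fz_0\rangle+\sum_xf^2W-\frac12\sum_{x,y}P_\tau(x,y)[f(x)-f(y)]^2J(x,y).$$

The first term is nonnegative because $P\ge0$ as an operator. The last term contributes at least $-2\beta\mathcal E$. Lemma 2 therefore applies with

$$v=\chi v_0/2=4\theta_1,\qquad\Lambda=74d^2\chi\beta^2m^2/v_0.$$

Here $nv/\Lambda=c\beta^2r^2n/m^2=c\beta^2r^2n^{1/3}$. Adding the exceptional probabilities of Lemma 1, Eq. (S3) and Lemma 2 yields Eq. (6). $\square$

## V. Every obstacle is visible when all coordinates are recorded

We prove Result 3. For a finitely supported function $g$ on $\mathbb Z^d$, with Fourier transform $\hat g$, put

$$\|g\|_\Omega^2=\int_\Omega|\hat g(\mathbf q)|^2\frac{d\mathbf q}{(2\pi)^d}\le\|g\|_2^2.$$

*A jump has weight in the band.* Suppose that $0\le g\le1$, and that $g(x)=1$ and $g(x')=0$ at two neighboring sites. We claim that

$$\|g\|_\Omega\ge1/4. \tag{S4}$$

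Fix a smooth even function $0\le\psi\le1$, equal to one on $[-1,1]^d$ and supported in $[-2,2]^d$. Let $\varphi$ be the lattice function with $\hat\varphi(\mathbf q)=\psi(\mathbf q/q_0)$. Then $\varphi(y)=q_0^d\check\psi(q_0y)$ with $\check\psi$ a Schwartz function, so

$$\sum_y|\varphi(y+e_j)-\varphi(y)|\le Cq_0.$$

Choose $q_0\le\pi/2$ so that this is at most $1/2$. The function $g-\varphi*g$ then changes by at least $1/2$ between $x$ and $x'$. Hence $\|g\|_\Omega\ge\|g-\varphi*g\|_2\ge1/4$.

*The spectral inequality.* Write $\tau=2s$ and $V=(2\tau+1)^d$. For $w\in\mathcal C$, let $h_w(y)=P_s(w,y)f(y)$, extended by zero off the cluster. Since $P^\tau=P^sP^s$,

$$\mathcal S=\sum_w\int_\Omega\chi(\mathbf q)\,|\hat h_w(\mathbf q)|^2\frac{d\mathbf q}{(2\pi)^d}\ge\chi_0T,\qquad T=\sum_w\|h_w\|_\Omega^2.$$

For $x\in O$, let

$$g_x(y)=\sum_{w:\ \mathrm{dist}(w,x)\le s}P_s(w,y).$$

By the symmetry of $P$, we have $0\le g_x\le1$ and $g_x(x)=1$. The function vanishes at the closed neighbor of $x$, and also beyond graph distance $\tau$ from $x$. Equation (S4) gives

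$$f(x)/4\le\|fg_x\|_\Omega+\|(f-f(x))g_x\|_2.$$

Since $fg_x$ is a sum of at most $V$ of the functions $h_w$,

$$\frac{f(x)^2}{32}\le V\sum_{\mathrm{dist}(w,x)\le s}\|h_w\|_\Omega^2+\sum_{\mathrm{dist}(y,x)\le\tau}[f(y)-f(x)]^2.$$

Now sum over $x\in O$. Each $w$ occurs at most $V$ times. Expand $f(y)-f(x)$ along a shortest path, which has at most $\tau$ edges, and note that each edge serves at most $V^2$ pairs $(x,y)$. The result is

$$\sum_Of^2\le32V^2(T+4d\tau\mathcal E).$$

On the other hand, Eqs. (7) and (S2) give

$$\sum_Of^2\ge\frac1m-4d\sqrt{\mathcal E}\ge\frac1{2m}-8d^2m\,\mathcal E.$$

Together these show that $\mathcal S\ge v-\Lambda\mathcal E$, with $v=\chi_0/(64V^2m)=4\theta_2$ and $\Lambda=5d^2\tau m$. Since $v\le1/\Lambda$, Lemma 2 gives Eq. (8).

*Which clusters are obstructed.* It suffices to check Eq. (7) for connected sets. At least $2d|A|^{1-1/d}$ lattice edges leave $A$, by the isoperimetric inequality on $\mathbb Z^d$. At most $2d|A\cap O|$ of them end on closed sites. Hence $\partial A+|A\cap O|\ge|A|^{1-1/d}$, which proves Eq. (7) when $|A|\le m^d$.

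For a larger set, either $\partial A>|A|/m$, or Lemma 1 with $\nu_0=m^d$ supplies $\kappa|A|$ leaves. All leaves lie in $O$. So for $m\ge\max\{m_0,1/\kappa\}$, Eq. (7) fails with probability at most $CN^de^{-cm^d}$. Smaller values of $m$ are absorbed in $C$.

Finally, suppose that $\mathcal C$ contains no full cube of side $L$. From any site of $A$, follow a lattice path inside such a cube to a site outside $\mathcal C$. The path leaves $A$ either through an edge counted in $\partial A$ or from a site of $A\cap O$. Each such edge or site serves at most $(2L+1)^d$ starting sites, which gives Eq. (7). $\square$

## VI. No test has better error exponents

We prove Result 4. Let $I_R$ be the event that $\mathcal C$ reaches sup-norm distance $R$.

*Conditioning costs only a power of $N$.* Van den Berg and Don [18] proved that $\mathbb P(0\leftrightarrow x)\ge c|x|^{-d^2}$ for critical site percolation on $\mathbb Z^d$. By monotonicity, this holds for all $p\ge p_c$.

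Let $E$ be an event determined by the sites with $|x|_\infty\le N$, the walk up to time $N$, and the noise. On $I_R$, some $x$ with $|x|_\infty=N+1$ is connected to distance $R$ without using those sites. Independence and the Harris inequality give

$$\mathbb P(E\cap I_R)\le\mathbb P(E)\sum_{|x|_\infty=N+1}\frac{\mathbb P(I_R)}{\mathbb P(0\leftrightarrow x)}.$$

Thus $\mathbb P(E\,|\,I_R)\le CN^{d^2+d-1}\,\mathbb P(E)$, uniformly in $R$. The events bounded in Results 2 and 3 are of this type, and $I_R$ implies $|\mathcal C|\ge n^{1/3}$.

*Upper bounds.* For one coordinate, fix $q$, and fix $\tau$ so that $\rho\le\theta_1/2$. Reject homogeneity when $\hat F>\theta_1$. By Eqs. (4) and (6), the risk is at most $e^{-cN^{1/3}}$ for large $N$.

For all coordinates, take $m=N^{1/(d+2)}$ and an even $\tau\approx(\ln N)^{2/\alpha}$. Then $\rho\le e^{-c(\ln N)^2}\le\theta_2/2$ for large $N$. Reject when $\hat F>\theta_2$. Up to powers of $N$, the errors are at most $e^{-n\theta_2^2/16}$ and $e^{-cm^d}$. This gives the second upper bound.

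If the parameters are unknown, take an even $\tau\approx\exp\sqrt{\ln N}$. Use the threshold $\tau^{-d}$ for one coordinate, and $N^{-1/(d+2)}\tau^{-2d-1}$ for all coordinates. For any fixed parameters, the threshold eventually lies between $2\rho$ and the corresponding $\theta_1$ or $\theta_2$. Since $\tau=N^{o(1)}$, both exponents change only by $o(1)$.

*Lower bounds.* Suppose that the first $k$ coordinates are recorded, with $1\le k\le d$. We use a rare region of the kind responsible for trapping and Lifshitz tails [10, 19]. Let $m=\lceil N^{1/(k+2)}\rceil$ and

$$U=\{x:\ |x_j|\le m+1\text{ for }j\le k,\ \ |x_j|\le2\text{ for }j>k\}.$$

Let $G$ be the event that the open sites of $U$ are exactly its surface and the sites with $x_j=0$ for all $j>k$. For $k=d$ this means that all of $U$ is open. Then $\mathbb P(G)\ge e^{-Cm^k}$.

Let $I'$ be the event that some neighbor of $U$ is connected to distance $R$ outside $U$. It is independent of $G$, and $G\cap I'\subset I_R\subset I'$. Therefore $\mathbb P(G\,|\,I_R)\ge\mathbb P(G)$.

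On $G$, the recorded coordinates move exactly like those of the obstacle-free walker until they leave $[-m,m]^k$. The principal Dirichlet eigenfunction of this cube is $\prod_j\cos[\pi x_j/(2m+2)]$, which is largest at the origin. So the probability of staying in the cube for $N$ steps is at least

$$\Big[1-\frac k{2d}\Big(1-\cos\frac\pi{2m+2}\Big)\Big]^N\ge e^{-CN/m^2}.$$

The laws of the record under percolation and under the obstacle-free walk thus both dominate a common measure of mass at least $e^{-Cm^k-CN/m^2}$. Adding the same noise to both preserves this property. On the common part, any decision is wrong under one of the two hypotheses. The obstacle-free walk is homogeneous by Result 1, so every test has risk at least $\exp(-CN^{k/(k+2)})$. The cases $k=1$ and $k=d$ complete the proof. $\square$
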